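\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\m}{{\bf m}}

\begin{document}
\title{Spin-Locked Mechanical Laser: Reduced Threshold, Quadratic Output,\\
and a Sharp Limit on the Emission Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a uniform radio-frequency field changes the scaling laws of the
nuclear-spin mechanical laser while leaving its phase free. The spins record the
phase of the cantilever and are then locked in a pattern that drives it. In a
solid with a long rotating-frame lifetime, the spin linewidth in the threshold
condition is replaced by its geometric mean with the pumping rate. At a fixed
pumping rate, the phonon number grows as the square of the number of spins $N$,
rather than linearly. Within the semiclassical model, we prove that as
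$N\to\infty$ no waveform yields more than $(N\bar g m_0/\pi\kappa)^2$ phonons,
where $\bar g$ is the mean coupling, $m_0$ the polarization, and $\kappa$ the
cantilever decay rate. An explicit sequence attains this value in the limit of
slow rotating-frame relaxation, even with nonuniform couplings and detunings.
\end{abstract}
\maketitle

An ordinary laser pays for each emitted quantum with one act of pumping. This
is a small price in optics, but a heavy one when the active medium consists of
nuclear spins, which dephase in tens of microseconds and take a sizable fraction
of a second to repolarize.

Such a medium was chosen by Bargatin and Roukes for their ``cantilaser,'' in
which inverted nuclei amplify the motion of a resonant cantilever carrying a
magnet \cite{br}. For $N$ spins with pumped inversion $m_0$, they found the
threshold and the cw amplitude
\begin{equation}\label{old}
Nm_0>N_t=\frac{\kappa\Gamma_\perp}{g^2},\quad
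|A|^2=(Nm_0-N_t)\frac{\Gamma_\|}{\kappa}.
\end{equation}
Here $g$ is the coupling, $\kappa$ the amplitude decay rate of the cantilever,
$\Gamma_\perp$ the spin linewidth, and $\Gamma_\|$ the pumping rate. We measure
$A$ in units of the zero-point displacement, so the phonon number is
$n=|A|^2/4$. A pulse of their device releases at most $Nm_0$ phonons.

Spin-driven mechanical gain has since been analyzed for RF-driven nuclei
\cite{greenberg} and observed with color centers \cite{delord}. Later
phonon-laser proposals \cite{kepesidis,hatifi} retain the structure of
Eqs.~(\ref{old}), with the threshold set by a coherence time and the output by
a pumping rate. It is also known that a coherent drive can supply the energy of
an oscillator. This happens in two-wave mixing \cite{mixing} and in topological
frequency conversion \cite{martin,nathan}, where a spin transfers a fixed number
of quanta per drive period. Such conversion can survive beyond the adiabatic
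regime \cite{fast}, but we know of no sharp limit on its rate.

In this Letter, we add a uniform RF field to the cantilaser and improve both of
Eqs.~(\ref{old}), as well as the pulsed output. We then find the largest output
that any waveform can produce from a large ensemble. No measurement or
electronic feedback is involved.

The device has an axially symmetric magnet that vibrates along its axis, which
is parallel to the strong static field. The transverse field gradient is then
radial, and a spin at azimuth $\chi$ sees the cantilever field with an extra
phase $\chi$. We take the sample to be axially symmetric too. Its detunings
$\delta$ and couplings $g$ may have any joint distribution, independent of $N$,
with $|\delta|$, $g$, and $1/g$ bounded. Angle brackets denote the average over
spins, and $\bar g=\langle g\rangle$.

In the frame rotating at the cantilever frequency $\omega_c$, the semiclassical
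equations are
\begin{equation}\label{bloch}
\begin{split}
\dot A&=-\kappa A+iN\langle g e^{-i\chi}m_+\rangle,\\
\dot\m&=[{\bf b}+\delta\hat z+{\bf u}(t)]\times\m+{\bf R}.
\end{split}
\end{equation}
Here $\m$ is the local polarization, with $m_z>0$ meaning inversion and
$m_+=m_x+im_y$. The cantilever field is given by $b_x+ib_y=gAe^{i\chi}$ and
$b_z=0$. The control ${\bf u}$ consists of the RF field and a small offset of
the static field. Relaxation and pumping are described by
$${\bf R}=-\Gamma_\perp(m_x\hat x+m_y\hat y)-\Gamma_\|(m_z-m_0)\hat z,$$
which preserves $|\m|\le m_0$. We assume $\Gamma_\perp\ge3\Gamma_\|$.

For ${\bf u}=0$, $\delta=0$, and uniform $g$, the substitution
$m_+=ie^{i\chi}M_-$, $m_z=-M_z$ gives the equations of Ref.~\cite{br}. For
every ${\bf u}(t)$, Eqs.~(\ref{bloch}) are invariant under
$A\to Ae^{i\varphi}$, $\m(\chi)\to\m(\chi+\varphi)$. The RF field therefore
cannot impose its phase on the cantilever, which remains a free-running
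oscillator.

Our basic operation is a spin lock, ${\bf u}=\lambda\hat e$, with
$\hat e=(0,-\sin\vartheta,\cos\vartheta)$. We treat locks and short pulses in
the strong-field limit $\lambda\to\infty$, where the equations may be averaged
over the precession about the field \cite{averaging}. The locked component
$\mu=\hat e\cdot\m$ and the cantilever then obey
\begin{equation}\label{lock}
\begin{split}
\dot\mu&=-\Gamma_\rho\mu+\Gamma_\|m_0\cos\vartheta,\\
\dot A&=-\kappa A+N\xi\sin\vartheta,\qquad
\xi=\langle ge^{-i\chi}\mu\rangle .
\end{split}
\end{equation}
A pattern $\mu(\chi)$ thus drives the cantilever without being depleted by the
emission. The energy comes from the locking field.

We consider two models for $\Gamma_\rho$. The \emph{Bloch model} keeps
${\bf R}$ as written, so that
$\Gamma_\rho=\Gamma_\perp\sin^2\vartheta+\Gamma_\|\cos^2\vartheta$. In a solid,
however, a strong transverse lock suppresses dipolar dephasing \cite{redfield}.
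The \emph{Redfield model} differs only in that $\Gamma_\rho$ at
$\vartheta=\pi/2$ is an independent constant, with the pump switched off
during that lock.

For numerical examples we use the values of Ref.~\cite{br}:
$\omega_c/2\pi=20$~MHz, $\kappa=630$~s$^{-1}$, $g=8$~s$^{-1}$,
$\Gamma_\perp=2\cdot10^4$~s$^{-1}$, $\Gamma_\|=5$~s$^{-1}$, $m_0=0.3$, and
thermal occupation $n_{th}=4400$. The examples use the Redfield model with
$\Gamma_\rho=0.5$~s$^{-1}$. For comparison, a correlation time of 3.5~s has been
measured for RF-driven nuclei in CaF$_2$ at the same temperature, 4.2~K, and
gradient, $10^6$~T/m \cite{degen}.

We begin with the threshold, taking $\delta=0$ and uniform $g$ as in
Ref.~\cite{br}. For a fraction $1-f$ of each cycle, the spins are pumped in a
field ${\bf u}=-u\hat x+\Delta\hat z$. This field interferes with ${\bf b}$ and
saturates one side of the ring more than the other. For the remaining fraction
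$f$, a $\pi/2$ pulse turns $m_z$ into the locked component at
$\vartheta=\pi/2$. A second pulse turns it back.

We work in the rate-equation limit, where the stages are long compared with
$1/\Gamma_\perp$ and short compared with the time scales of $A$ and $\mu$.
Eliminating $m_+$ gives the saturation rate $|gAe^{i\chi}-u|^2/\tilde\Gamma$,
with $\tilde\Gamma=\Gamma_\perp+\Delta^2/\Gamma_\perp$. Averaging over a cycle
gives
\begin{equation}\label{rate}
\begin{split}
\frac{\dot\mu}{1-f}&=\Gamma_\|m_0-
\Big(\Gamma'+\frac{|gAe^{i\chi}-u|^2}{\tilde\Gamma}\Big)\mu,\\
\dot A&=-\kappa A+fN\xi,
\end{split}
\end{equation}
where $\Gamma'=\Gamma_\|+f\Gamma_\rho/(1-f)$. We will use saturation rates of
order $\Gamma'$. The force exerted during pumping is then of relative order
$(\Gamma'/\Gamma_\perp)^{1/2}$ and drops out in this limit.

At $A=0$ the polarization is $\mu_0=\Gamma_\|m_0/(\Gamma'+W)$, with
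$W=u^2/\tilde\Gamma$. Linearizing about this state, we find
$$\dot\xi=(1-f)\big[-(\Gamma'+W)\xi+g^2u\mu_0A/\tilde\Gamma\big].$$
Oscillations grow if $fNg^2u\mu_0>\kappa\tilde\Gamma(\Gamma'+W)$. The best
choice is $\Delta=0$ and $W=\Gamma'/3$, for which the condition becomes
\begin{equation}\label{threshold}
Nm_0>N_t'=\frac{16}{3\sqrt3\,f}\Big(\frac{\Gamma'}{\Gamma_\|}\Big)^{3/2}
\frac{\kappa\sqrt{\Gamma_\perp\Gamma_\|}}{g^2}.
\end{equation}
For $\Gamma_\rho\lesssim\Gamma_\|$, the ratio $N_t'/N_t$ is of order
$(\Gamma_\|/\Gamma_\perp)^{1/2}$. The reason is that the pattern accumulates
over a population lifetime, yet acts on the cantilever as a transverse
magnetization. With $f=0.7$, the threshold falls from $6.5\cdot10^5$ spins to
$6.3\cdot10^4$.

The same cycle supports a cw state. Set $u^2=\tilde\Gamma\Gamma'$ and look for
a solution with $A=u/g$. Equations (\ref{rate}) give
$\mu=\Gamma_\|m_0/(\Gamma'w)$, where $w=3-2\cos\chi$, and
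\begin{equation}\label{cw}
A=cf\,\frac{\Gamma_\|}{\Gamma'}\,\frac{Ngm_0}{\kappa},
\end{equation}
where $c=\langle\cos\chi/w\rangle=(3/\sqrt5-1)/2\approx0.171$. Consistency
requires $\tilde\Gamma=g^2A^2/\Gamma'$. A suitable $\Delta$ exists whenever this
value is at least $\Gamma_\perp$, and in particular for $Nm_0\ge2N_t'$. With
these settings the small-signal gain is $1/(4c)\approx1.46$ times the loss, so
the state of rest is unstable.

The cw state is linearly stable. Perturbations proportional to $e^{st}$ satisfy
$$1+\frac s\kappa=\frac1c\Big\langle\frac{q(\chi)}{w(w+s')}\Big\rangle,
\qquad s'=\frac{s}{(1-f)\Gamma'},$$
with $q=2\cos\chi(\cos\chi-1)$ for the amplitude and $q=2\sin^2\chi$ for the
phase. Suppose ${\rm Re}\,s\ge0$. For the amplitude,
$|q|/w^2=|\cos\chi|(w-1)/w^2\le|\cos\chi|/4$, so the right side has modulus at
most $1/(2\pi c)<1$ and there is no root. For the phase, integration by parts
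gives $\langle q/w^2\rangle=c$. The right side has modulus at most one, leaving
only the root $s=0$ required by symmetry.

The phonon number given by Eq.~(\ref{cw}) is quadratic in $N$. For
$N=1.5\cdot10^7$, one of the cases studied in Ref.~\cite{br}, it is
$7.7\cdot10^6$, about 900 times the value from Eqs.~(\ref{old}). The vibration
amplitude is 1.4~nm, and the offset $\Delta$ corresponds to 40~mT.

We turn to transients, and from now on allow arbitrary distributions of $g$ and
$\delta$. Start with $\m=m_0\hat z$ and a seed $A_0=|A_0|e^{i\varphi}\ne0$.
Apply a strong field along $\hat x$ for a time $\tau$ containing a whole number
of precession periods. Both $b_y$ and $\delta$ average out. Since $m_x$ stays
zero, the cantilever decays freely. The spins shrink at the rate
$\Gamma_2=(\Gamma_\perp+\Gamma_\|)/2$ and turn about $\hat x$ by
$$\beta=\beta_0\cos(\chi+\varphi),\qquad
\beta_0=g|A_0|(1-e^{-\kappa\tau})/\kappa .$$
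A pulse of angle $\pi/2-\alpha$ about $\hat x$, followed by a transverse lock,
captures $\mu=m_0e^{-\Gamma_2\tau}\cos(\beta-\alpha)$. Hence
\begin{equation}\label{pulse}
\begin{split}
\xi_0&=m_0e^{-\Gamma_2\tau}\sin\alpha\,\langle gJ_1(\beta_0)\rangle e^{i\varphi},\\
A(\tau+t)&=A_0e^{-\kappa(\tau+t)}
+N\xi_0\frac{e^{-\Gamma_\rho t}-e^{-\kappa t}}{\kappa-\Gamma_\rho}.
\end{split}
\end{equation}
The Bessel function arises as it does in klystron bunching. Take
$N=1.5\cdot10^7$, $\alpha=\pi/2$, $\tau=50\,\mu$s, and $|A_0|=3000$, a seed of
$Nm_0/2$ phonons. The peak is then $16Nm_0$ phonons, and it lasts for about a
second rather than a millisecond.

In a lock, $|\xi|$ is largest when $\mu=m_0\sgn b_x$. Since
$\langle|\cos\chi|\rangle=2/\pi$, this pattern gives
\begin{equation}\label{star}
\xi_*=\frac2\pi\bar gm_0,\qquad A_*=\frac{N\xi_*}{\kappa}.
\end{equation}
We now show that, as $N\to\infty$ with all rates fixed, it can be prepared
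without knowledge of $\varphi$.

Suppose first that $|A|/N$ is bounded below. Apply a strong field along
$\hat x$, together with a weaker field of strength $\Delta(t)$ that starts along
$\hat z$ and rotates about $\hat x$ in step with the precession. In the frame of
that precession, the averaged field is $b_x\hat x+\Delta(t)\hat z$. Sweep
$\Delta/N$ from a large constant to zero in a time $t_s/N$. In the variable
$Nt$, the change of $A/N$ and the effect of ${\bf R}$ are both $O(1/N)$. For
spins with $|b_x|\ge\eta N$, the adiabatic theorem \cite{kato} shows that the
sweep is a rotation taking $\hat z$ to $\hat x\sgn b_x$, to any required
accuracy when $t_s$ is large. The remaining spins form a fraction $O(\eta)$.
A pulse taking $\hat x$ to $\hat e$ completes the operation
$\mu=m_z\sgn b_x$, which we call sorting. Its duration and its mean error can be
sent to zero together as $N\to\infty$. The reversed sequence gives
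$m_z=\mu\sgn b_x$.

The required initial amplitude can be grown from any fixed seed. Use
Eqs.~(\ref{pulse}) with $\alpha$, $\tau$, and $t$ small but independent of $N$.
Then $|A|/N$ has a positive limit, while $\mu$ stays as close to $m_0$ as we
wish. Returning the spins to $\hat z$, sorting, and locking at
$\vartheta=\pi/2$, we obtain
\begin{equation}\label{best}
|A(t)|=A_*\frac{\kappa\,(e^{-\Gamma_\rho t}-e^{-\kappa t})}{\kappa-\Gamma_\rho}
+o(N).
\end{equation}

For cw operation, repeat four steps: lock for a fraction $f$ of the cycle,
unsort, pump with a large field offset along $\hat z$, and sort. The phase of
$A$ is constant during pumping, so both sweeps see the same $\sgn b_x$. The
dynamics therefore closes on $a=A/N$ and $\xi$:
\begin{align*}
\text{lock:}&&\dot a&=-\kappa a+\xi\sin\vartheta,&
\dot\xi&=-\Gamma_\rho\xi;\\
\text{pump:}&&\dot a&=-\kappa a,&
\dot\xi&=\Gamma_\|\Big(\xi_*\frac a{|a|}-\xi\Big).
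\end{align*}
After the start just described, $a$ and $\xi$ have the same phase. On such
states the map for one cycle is affine and triangular, with both multipliers in
$(0,1)$, so the motion converges to a periodic orbit. A small relative phase
shrinks in each stage, because one variable is replaced by a positive
combination of the two. The orbit is thus exponentially stable up to the common
phase. The error per cycle is $o(1)$ uniformly in the spin state, and by this
stability it does not accumulate.

For short cycles the orbit has $|a|=f|\xi|\sin\vartheta/\kappa$ and
$|\xi|=\xi_*\Gamma_\|/\Gamma'$. The best duty is
$f=1/(1+\sqrt{\Gamma_\rho/\Gamma_\|})$, which gives
\begin{equation}\label{bestcw}
|A|=\frac{A_*\sin\vartheta}{\big(1+\sqrt{\Gamma_\rho/\Gamma_\|}\big)^2}+o(N).
\end{equation}

The quadratic law does not depend on the Redfield model. In the Bloch model,
choose $\sin^2\vartheta=3\Gamma_\|/\Gamma_\perp$. Then
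$\Gamma_\rho\le4\Gamma_\|$, and Eq.~(\ref{bestcw}) gives at least
$0.19A_*(\Gamma_\|/\Gamma_\perp)^{1/2}$. Conversely, for any ${\bf u}(t)$ in
that model,
$$\tfrac12\tfrac{d}{dt}|\m|^2\le-\Gamma_\perp|m_+|^2+\Gamma_\|m_0^2/4 .$$
The long-time rms value of $m_+$ is therefore at most
$(m_0/2)(\Gamma_\|/\Gamma_\perp)^{1/2}$. By the first of Eqs.~(\ref{bloch}),
that of $A$ is at most $(\pi/4)A_*(\Gamma_\|/\Gamma_\perp)^{1/2}$. Our cycle is
within a factor of 4.1 of this bound.

One might hope to exceed $A_*$ by abandoning the lock. If every spin pointed in
its own most favorable direction, the force would be $\pi/2$ times larger, and
this does occur for an instant during a Rabi oscillation. We now prove that it
cannot be sustained. For any waveform and any $|A(0)|\le N\bar gm_0/\kappa$,
\begin{equation}\label{bound}
|A(t)|\le|A(0)|e^{-\kappa t}+A_*(1-e^{-\kappa t})
+O\Big(\frac N{\sqrt{\ln N}}\Big),
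\end{equation}
uniformly in $t$ and ${\bf u}$. We need to know only that ${\bf R}$ is bounded
and preserves $|\m|\le m_0$. Equation (\ref{best}) attains the initial slope of
this bound for every $\Gamma_\rho$, and its final value as
$\Gamma_\rho/\kappa\to0$. Equation (\ref{bestcw}) attains it continuously as
$\Gamma_\rho/\Gamma_\|\to0$. In these limits the largest phonon number is
exactly $A_*^2/4=(N\bar gm_0/\pi\kappa)^2$ to leading order in $N$.

Consider first one ring, without relaxation, in a constant cantilever field.
Measure time in units of $1/\Omega$, where $\Omega=g|A|$, and $\m$ in units of
$m_0$. Absorb $\delta$ into ${\bf u}$ and $\varphi$ into $\chi$. Then
$\dot\m=({\bf n}+{\bf u})\times\m$, with ${\bf n}=(\cos\chi,\sin\chi,0)$, and
the force that increases $|A|$ is
$F=-{\rm Im}\langle e^{-i\chi}m_+\rangle$. We claim that, for any initial
profile with $|\m|\le1$, any integrable ${\bf u}$, and any $L\ge2$,
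\begin{equation}\label{speed}
\frac1L\Big|\int_0^L\!F\,dt\Big|\le\frac2\pi+\frac4{\sqrt p}+\frac3p,
\quad p=\lfloor\log_2L\rfloor .
\end{equation}
The idea is to view the emitted quanta as a current across one bond of a chain,
whose sites are the Fourier harmonics in $\chi$.

Let $K=\m\cdot\bm\sigma$ and $H=({\bf n}+{\bf u})\cdot\bm\sigma/2$ act by
multiplication on spinor functions of $\chi$. Then $\|K\|\le1$ and
$K(t)=UK(0)U^\dagger$, where $U(t)$ is generated by $H$. Let $P$ project on the
harmonics $e^{ik\chi}$ with $k\ge0$. The control commutes with $P$, and only the
states $|l\rangle=|{-1},\uparrow\rangle$ and $|r\rangle=|0,\downarrow\rangle$
are coupled across the cut. Thus
$$V\equiv i[H,P]=\tfrac i2\big(|l\rangle\langle r|-|r\rangle\langle l|\big),
\qquad F=\tr KV.$$
We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt
norms, so that $\|V\|_1=1$.

Put $Q=U^\dagger PU$, $D=Q-P$, and $S=Q+P-1$. As for any two projections
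\cite{avron}, $S^2+D^2=1$ and $SD=-DS$. Since $\dot D=U^\dagger VU$, the
operator $D$ is trace class, and over a window of integer length $T$,
\begin{equation}\label{work}
\int_0^TF\,dt=\tr K(0)D(T).
\end{equation}

The first step is the inequality
\begin{equation}\label{angles}
\tr\arcsin|D(T)|\le T,
\end{equation}
a form of the fact that the sum of principal angles is a metric \cite{qiu}. To
derive it, let $Z=2Q-1=S+D$. From $Z^2=1$ we have $Z\dot DZ=-\dot D$. For an
even polynomial $\psi$ with $\psi(0)=0$, the operator $\psi'(D)$ anticommutes
with $S$, so
\begin{align*}
\tfrac d{dt}\tr\psi(D)&=\tfrac12\tr\big[\psi'(D)-Z\psi'(D)Z\big]\dot D\\
&=\tr\psi'(D)SZ\dot D\\
&\le\max_{|x|\le1}|\psi'(x)|\sqrt{1-x^2}.
\end{align*}
The integrated inequality extends to even $C^1$ functions by uniform
approximation of $\psi'$. Letting $\psi'$ increase to $(1-x^2)^{-1/2}$ on
$(0,1)$ proves Eq.~(\ref{angles}) by monotone convergence.

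The second step compares $D$ with $h(D)$, where $h(x)=(2/\pi)\arcsin x$. For
$0\le x\le1$,
$$0\le x-h(x)\le x\sqrt{1-x^2},$$
because $1-\cos\theta\le2\theta/\pi\le\sin\theta$ on $[0,\pi/2]$. Define the
even function $v(x)=[x-h(x)]/[2x(1-x^2)]$, with $v=0$ at $x=0,\pm1$. Then
$Y=Sv(D)$ has norm at most $1/2$, and $X=YD=-DY$ satisfies
$$D=h(D)+[S,X],\qquad\|X\|_2^2\le\tfrac14\tr D^2\le T/4 .$$
Insert this in Eq.~(\ref{work}). By Eq.~(\ref{angles}), the term $h(D)$
contributes at most $2T/\pi$ in modulus. The commutator contributes
\begin{equation}\label{ends}
\tr[K(0),P]X+\tr[K(T),P]\,UXU^\dagger .
\end{equation}

The third step bounds these two end terms. Let $\Pi$ project on the harmonics
$-2T\le k<2T$. To leave this range from $|l\rangle$ or $|r\rangle$ takes at
least $2T$ applications of ${\bf n}\cdot\bm\sigma/2$. In the interaction picture
of the control, the Dyson series bounds the escaping amplitude by
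$$\sum_{j\ge2T}\frac{(T/2)^j}{j!}\le4^{-2T}e^{2T}\le2^{-T}.$$
Hence $\|(1-\Pi)D\|_1\le T2^{-T}$, and the two forms of $X$ give
$\|X-\Pi X\Pi\|_1\le T2^{-T}$. The same holds for $UXU^\dagger$, since
$UDU^\dagger$ is the integral of $V$ propagated forward to time $T$.

Let $\m_k$ be the Fourier coefficients of $\m$. There are $|k|$ ordered pairs of
harmonics that differ by $k$ and lie on opposite sides of the cut. Therefore
$\|\Pi[K,P]\Pi\|_2^2\le2T\varepsilon_T^2$, where
$$\varepsilon_T(t)^2=\frac1T\sum_{|k|\le4T}|k|\,|\m_k(t)|^2 .$$
Applying the Cauchy--Schwarz inequality and $\|[K,P]\|\le1$ to
Eq.~(\ref{ends}), we find
\begin{equation}\label{window}
\frac1T\Big|\int_0^T\!F\,dt\Big|\le\frac2\pi
+\frac{\varepsilon_T(0)+\varepsilon_T(T)}{\sqrt2}+2^{1-T}.
\end{equation}

The last step uses the fact that a bounded profile cannot be rough on all scales
at once. For $T=2,4,\dots,2^p$, summing a geometric series gives
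$\sum_T\varepsilon_T^2\le8\sum_k|\m_k|^2\le8$ at every instant. The mean of
$\varepsilon_T$ over these $p$ scales is thus at most $(8/p)^{1/2}$. Now slide
the window in Eq.~(\ref{window}) across $[0,L]$. Since $|F|\le1$, the ends of
the interval add at most $T/L$ to the time average. Averaging over the scales,
and using $\sum_T(2^{1-T}+T/L)\le3$, we obtain Eq.~(\ref{speed}).

To deduce Eq.~(\ref{bound}), note that Eqs.~(\ref{bloch}) imply
$|A|\le N\bar gm_0/\kappa$ and $|\dot A|\le2N\bar gm_0$. Divide time into
intervals of length $N^{-3/4}/\kappa$, and consider one that begins with
$|A|\ge N^{7/8}$. On it, $A$ changes by $O(N^{1/4})$ and its phase by
$O(N^{-5/8})$. Rotations preserve distances, so freezing $A$ and dropping
${\bf R}$ changes $\m$ by only $O(N^{-1/2})$, whatever the control. Equation
(\ref{speed}) then applies to every ring, with $L$ at least of order $N^{1/8}$.
The mean of $d|A|/dt+\kappa|A|$ over the interval is consequently at most
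$\kappa A_*+O(N/\sqrt{\ln N})$. Iterating from the last division point at which
$|A|<N^{7/8}$, or from $t=0$ if there is none, completes the proof.

These results also bear on magnetic resonance force microscopy (MRFM).
Reference \cite{br} estimated a single-shot sensitivity of $3\cdot10^4$ spins
from the energy of a pulse, although that number lies below the threshold of the
undriven device. The pulse of Eqs.~(\ref{pulse}) has no threshold. With a known,
externally driven seed and $\Gamma_2\tau\ll1$, the maximum of $J_1$ gives
$|\xi_0|=0.58gm_0$. Thermal noise adds to each quadrature of $\dot A$ a white
force of intensity $4\kappa n_{th}$. If this is the only noise, a matched filter
has the power signal-to-noise ratio
$$\frac{\int_0^\infty N^2|\xi|^2dt}{4\kappa n_{th}}
=\frac{N^2|\xi_0|^2}{8\kappa\Gamma_\rho n_{th}}
\approx\Big(\frac N{2400}\Big)^2 .$$
This improves the estimate for the same cantilever about twelvefold. It is of
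the order of the familiar thermal limit for resonant force detection
\cite{sidles}, and we do not claim it as a record. Better resonators and minutes
of averaging are predicted to reach single nuclei \cite{visani}.

We close with the meaning of these results for frequency conversion, for laser
physics, and for experiment. Equation (\ref{speed}) applies to any spin one-half
coupled to a circularly polarized classical mode of Rabi frequency $\Omega$. The
spin emits $\Omega F/2$ quanta per unit time. Its long-time emission rate,
averaged over the phase of the mode, is therefore at most $\Omega/\pi$ for every
drive, whether periodic or not. This covers the topological converters of
Refs.~\cite{nathan,fast} whenever their coupling has this form. Estimates of the
instantaneous current, such as that recently used for charge pumps
\cite{transport}, cannot go below $\Omega/2$, since $F=1$ is possible at one
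instant. The value $\Omega/\pi$ is attained by our lock, and also by alternating
half Rabi periods with $\pi$ pulses, as in Fock-state preparation \cite{law}.

As a laser, the device spends polarization on remembering a phase and takes its
energy from the RF field. The quadratic output holds in both relaxation models,
whereas the reduced threshold requires $\Gamma_\rho\ll\Gamma_\perp$. We have not
shown that Eq.~(\ref{threshold}) is the lowest possible threshold. The best cw
coefficient at finite $\Gamma_\rho/\Gamma_\|$ also remains open.

For experiment, the cycle of Eqs.~(\ref{rate}) and the pulse of
Eqs.~(\ref{pulse}) are the accessible schemes. They require
$\Omega,|\delta|,\Gamma_\perp\ll\lambda\ll\omega_c$, which in our examples means
locking fields well above 2~mT. Sorting and the bound (\ref{bound}) are
asymptotic in $N$, and the error term of the bound decreases slowly. The cw and
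threshold figures are rate-equation values, and $\Gamma_\perp/\kappa\approx30$
gives only a moderate separation of time scales. Finally, both $N_t$ and $N_t'$
neglect noise. At 4.2~K thermal motion partly saturates the spins, so observing
either threshold calls for a colder mode, while the large outputs found above
exceed $n_{th}$ by three orders of magnitude or more.

\end{document}
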